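\documentclass[a4paper,11pt]{article}
\usepackage{amsmath, amsfonts, amssymb, amsthm, enumerate}

\newcommand{\Mat}{\operatorname{M}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Vect}{\operatorname{span}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Diag}{\operatorname{Diag}}
\def\F{\mathbb{F}}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\Q{\mathbb{Q}}

\theoremstyle{definition}
\newtheorem{Def}{Definition}[section]
\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{lemma}[theo]{Lemma}

\title{Products of four involutions in symplectic groups\\ over general fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

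\begin{abstract}
Let $\F$ be a field of characteristic not $2$. We prove that, for every even $n\geq 8$, each element of $\Sp_n(\F)$ is a product of four involutions. This bound is optimal. For $n\equiv 2$ mod $4$ it lowers the known bound of five and proves a conjecture of de Seguins Pazzis.

In dimension $6$ the answer depends on the field. Four involutions suffice if every $5$-dimensional quadratic form over $\F$ is isotropic, and this condition is also necessary when $-1$ is a square. Five are needed as soon as $\F$ has an anisotropic $3$-fold Pfister form, for instance if $\F=\R$. These results determine the optimal number of factors in dimension $6$ over all finite, local and global fields.
\end{abstract}

\section{Introduction}

\subsection{The problem}

Throughout, $\F$ is a field of characteristic not $2$, and $(V,s)$ is a symplectic space over $\F$ of dimension $n=2m$. An involution is an element whose square is the identity, and an element of a group is \textbf{$k$-reflectional} if it is a product of $k$ involutions. For $n\geq 4$, let $\ell_n(\F)$ be the least $k$ such that all elements of $\Sp(s)\simeq\Sp_n(\F)$ are $k$-reflectional.

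De La Cruz \cite{dLC} proved that $\ell_n(\C)\leq 4$. Ellers and Villa \cite{EV} obtained the same bound when $4$ divides $n$ and $-1$ is a square, and Awa and de La Cruz \cite{Awa} obtained it for $\Sp_4(\R)$. The best results over general fields are due to de Seguins Pazzis, who treated infinite fields in \cite{I} and finite fields in \cite{II}.

\begin{theo}[{\cite[Theorem 1.1 and Proposition 7.1]{I}, \cite[Theorem 1.1]{II}}]\label{theo:known}
For every even $n\geq 4$, one has $4\leq \ell_n(\F)\leq 5$. If $4$ divides $n$, then $\ell_n(\F)=4$ unless $n=4$ and $|\F|=3$.
\end{theo}

Since $\ell_4(\F_3)=5$ by \cite{I,II}, what remains is the case where $m$ is odd. It is conjectured in \cite{I} that $\ell_n(\F)=4$ for odd $m\geq 5$. In the opposite direction, it is suspected there that
$$\mathbf{J}:=\begin{bmatrix}0&-I_3\\ I_3&0\end{bmatrix}$$
is not $4$-reflectional in $\Sp_6(\R)$. We prove both statements.

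We also mention the preprint \cite{LLY}, whose abstract presents $\Sp_{2m}(\R)$ and $\Sp_{2m}(\C)$ as products of four symplectic Grassmannians, regarded as sets of involutions. We do not use that statement. Read as an equality of sets, it would include the real case of the conjecture, but our result on $\mathbf J$ shows that no such equality holds for $\Sp_6(\R)$.

\subsection{Main results}

\begin{theo}[Main theorem]\label{theo:main}
For every field $\F$ of characteristic not $2$ and every even $n\geq 8$, one has $\ell_n(\F)=4$.
\end{theo}

The answer in dimension $6$ involves quadratic forms. We call such a form \textbf{isotropic} if it vanishes at some non-zero vector. We write $u(\F)\leq 4$ if all $5$-dimensional forms over $\F$ are isotropic. A $3$-fold Pfister form is a form $\langle 1,x\rangle\otimes\langle 1,y\rangle\otimes\langle 1,z\rangle$ with $x,y,z\in\F^\times$.

\begin{theo}\label{theo:six}
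\begin{enumerate}[(a)]
\item If $u(\F)\leq 4$, then $\ell_6(\F)=4$.
\item If $\F$ has an anisotropic $3$-fold Pfister form, or an anisotropic $6$-dimensional form of determinant $1$, then $\ell_6(\F)=5$.
\item If $-1$ is a square in $\F$, then $\ell_6(\F)=4$ if and only if $u(\F)\leq 4$.
\end{enumerate}
\end{theo}

Over an ordered field the sum of eight squares is anisotropic, whereas $u(\F)\leq 4$ for the finite, local and global fields that cannot be ordered \cite[Chapters VI and XI]{Lam}. Hence:

\begin{cor}
Let $\F$ be a finite, local or global field of characteristic not $2$. Then $\ell_6(\F)=5$ if $\F$ can be ordered, and $\ell_6(\F)=4$ otherwise.
\end{cor}

Orderings are not the only obstruction: Theorem \ref{theo:six} gives $\ell_6(\C(x,y))=4$, but $\ell_6(\C(x,y,z))=\ell_6(\Q_p(x))=5$. It does leave one class of fields undecided, namely those in which $-1$ is not a square and neither (a) nor (b) applies. We do not know the value of $\ell_6$ for them.

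Theorem \ref{theo:six} comes from a statement on individual elements. For $g\in\Sp(s)$, set
$$q_g(x):=s(x,gx).$$

\begin{theo}\label{theo:elements}
Let $n=6$ and $g\in\Sp(s)$.
\begin{enumerate}[(a)]
\item If $q_g$ is isotropic, then $g$ is $4$-reflectional.
\item The converse holds in each of the following cases:
\begin{enumerate}[(i)]
\item $g^2=-1$;
\item $g+g^{-1}$ is scalar and $-1$ is a square in $\F$;
\item $-\det(1-g)$ and $-\det(1+g)$ are squares in $\F$.
\end{enumerate}
\end{enumerate}
\end{theo}

As $q_{\mathbf J}$ is the sum of six squares, case (i) shows that $\mathbf J$ is not $4$-reflectional in $\Sp_6(\R)$.

\subsection{Structure of the article}

Section \ref{section:review} collects the results that we quote and a few elementary lemmas. Section \ref{section:technique} presents the main technique, which writes $g$ as a product of two $2$-reflectional elements taken in opposite parabolic subgroups. Its starting data, a bilinear form and a residual transformation attached to a totally singular subspace, come from the space-pullback technique of \cite{I}. The idea of prescribing the diagonal blocks of two triangular factors goes back to Sourour \cite{Sourour} and to Ellers and Gordeev \cite{EG}. The new point is that the unipotent part of the first factor can absorb the residual transformation.

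Section \ref{section:isotropic} applies this to finite fields and to isotropic forms $q_g$. Theorem \ref{theo:main} is proved in Section \ref{section:main}. The group $\Sp_6(\F_3)$ needs its own argument, given in Section \ref{section:F3}. Section \ref{section:obstructions} establishes the obstructions in dimension $6$ and completes the proof of Theorem \ref{theo:six}.

\section{A review of symplectic transformations}\label{section:review}

\subsection{Additional notation}

Orthogonality refers to $s$ unless another form is named. We write $g\simeq g'$ if two symplectic transformations are conjugate through an isometry, and $g\perp g'$ for their orthogonal direct sum. For $k\geq 1$, being $k$-reflectional is preserved by $\simeq$, by $\perp$ and by $g\mapsto -g$.

We set $A^\sharp:=(A^T)^{-1}$ for an invertible matrix $A$, and we denote by $p^\sharp$ the monic reciprocal of a polynomial $p$. The group $\SL_2(\F)$ is the symplectic group of $K:=\left[\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right]$.

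The $s$-adjoint of an endomorphism $h$ is denoted by $h^\star$. If $h^\star=h$, then $s(x,hx)=0$ for all $x$; in particular, $h$ has even rank. For the element $g\in\Sp(s)$ under study, we always set
$$T:=g+g^{-1}=T^\star\quad\text{and}\quad D:=g-g^{-1}=-D^\star .$$
The polar form of $q_g$ is $\frac12 s(x,Dy)$, and
\begin{equation}\label{eq:qg}
q_g\bigl((g\pm1)x\bigr)=s\bigl(x,g(2\pm T)x\bigr).
\end{equation}

\subsection{Symplectic extensions and cells}

If $g$ stabilizes two transverse Lagrangians and acts on the first one by $A$, then $g$ is isometric to the \textbf{symplectic extension} $H(A):=A\oplus A^\sharp$. One has $H(A\oplus A')\simeq H(A)\perp H(A')$ and $H(A^{-1})\simeq H(A)$. The next two lemmas are quoted.

\begin{lemma}[{\cite[Theorem 2.3, Lemmas 2.1 and 6.3]{I}}]\label{lemma:extension}
If $A$ is similar to $A^{-1}$, then $H(A)$ is $2$-reflectional. If $A$ is cyclic and $\det A=\pm1$, then $H(A)$ is $3$-reflectional.
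\end{lemma}

\begin{lemma}[{\cite[Corollary 2.7]{I}}]\label{lemma:recognition}
Assume that $g$ stabilizes a totally singular subspace $E$, acts on it by $A$, and induces $\overline g$ on $E^\perp/E$. If the characteristic polynomials of $A$, $A^\sharp$ and $\overline g$ are pairwise coprime, then $g\simeq H(A)\perp\overline g$.
\end{lemma}

Every symplectic transformation is an orthogonal sum of indecomposable ones, called \textbf{cells}. A cell is either cyclic, or of the form $H(A)$ with $A$ cyclic of minimal polynomial $(t\pm1)^{2j+1}$ (see \cite{Wall} and \cite[Section 2.5]{I}). We call the latter \textbf{odd cells}. They are $2$-reflectional and their dimension is $2$ mod $4$. They occur in $g$ exactly when $g$ has a Jordan block of odd size for an eigenvalue $\pm 1$.

For every symplectic transformation $c$, the sum $c\perp c^{-1}$ is $2$-reflectional, because its product with the exchange of the two summands is an involution. Staggering such sums, as in \cite{GHR}, we see that
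\begin{equation}\label{eq:stagger}
c_1\perp c_2\perp(c_1c_2)^{-1}=\bigl(c_1\perp c_1^{-1}\perp 1\bigr)\bigl(1\perp c_1c_2\perp(c_1c_2)^{-1}\bigr)
\end{equation}
is $4$-reflectional for all $c_1,c_2\in\SL_2(\F)$.

\subsection{Good Lagrangians}

A Lagrangian $L$ is \textbf{good} for $g$ if $TL\subseteq L$ and $V=L\oplus gL$. In that case,
$$S(x,y):=s(x,gy)$$
is a nondegenerate bilinear form on $L$. It is symmetric because $S(x,y)-S(y,x)=s(x,Ty)$, and $T$ is $S$-selfadjoint. The following construction is the one of \cite[Section 3.3]{I}.

\begin{lemma}\label{lemma:good}
Let $g=g_1\perp\dots\perp g_k$, where $g_i$ has a cyclic vector $x_i$. Then $\bigoplus_i\F[T]x_i$ is a good Lagrangian. In particular, $g$ has a good Lagrangian if it has no odd cell.
\end{lemma}

\begin{proof}
We may assume that $k=1$. The space $L:=\F[T]x_1$ is totally singular because $T$ is selfadjoint. Since $g^2=gT-1$, the space $L+gL$ is stable under $g$, so it equals $V$.
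\end{proof}

A splitting of $L$ into $S$-orthogonal $T$-stable subspaces $L_i$ yields an orthogonal splitting of $V$ into the $g$-stable subspaces $L_i\oplus gL_i$. If $L_i=\F e$, with $Te=ae$ and $S(e,e)=\theta$, the corresponding summand of $g$ is
$$\Gamma(a,\theta):=\begin{bmatrix}0&-\theta^{-1}\\ \theta&a\end{bmatrix}.$$
For $a\neq\pm2$, one has $q_{\Gamma(a,\theta)}\simeq\theta\langle1,4-a^2\rangle$.

\subsection{Extra lemmas}

The first lemma is the $2$-dimensional case of Sourour's theorem \cite{Sourour}.

\begin{lemma}\label{lemma:sourour}
Let $N\in\GL_2(\F)$ be non-scalar, and let $\lambda_1\lambda_2\mu_1\mu_2=\det N$. Then $N=C_1C_2$, where $C_1$ has eigenvalues $\lambda_1,\lambda_2$ and $C_2$ has eigenvalues $\mu_1,\mu_2$.
\end{lemma}

\begin{proof}
Choose $x$ which is not an eigenvector. In the basis $(x,Nx-\lambda_1\mu_1x)$, the upper-left entry of $N$ is $\lambda_1\mu_1$. So $N$ factors as $\left[\begin{smallmatrix}\lambda_1&0\\ *&\lambda_2\end{smallmatrix}\right]\left[\begin{smallmatrix}\mu_1&*\\0&\mu_2\end{smallmatrix}\right]$.
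\end{proof}

\begin{lemma}\label{lemma:quadrics}
Let $|\F|>3$, and let $\varphi,\psi$ be quadratic forms on the same space. Assume that $\varphi$ has a zero outside its radical, and that $\psi$ vanishes at all zeros of $\varphi$. Then $\psi\in\F\varphi$.
\end{lemma}

\begin{proof}
Split off a hyperbolic plane to write $\varphi=XY+\varphi'(w)$. After subtracting a multiple of $\varphi$, we have $\psi=Xl_1(w)+Yl_2(w)+\psi'(w)$ with $l_1,l_2$ linear. For each $w$ and each $X\neq 0$, the choice $Y=-\varphi'(w)/X$ gives
$$l_1(w)X^2+\psi'(w)X-\varphi'(w)l_2(w)=0.$$
As $|\F^\times|>2$, we get $l_1=0$ and $\psi'=0$. Symmetrically, $l_2=0$.
\end{proof}

In $\SL_2(\F_3)$, the elements of square $-1$ form one conjugacy class \cite[proof of Lemma 3.5]{I}. It contains the anticommuting matrices
$$J:=\begin{bmatrix}0&-1\\1&0\end{bmatrix}\quad\text{and}\quad J':=\begin{bmatrix}1&1\\1&-1\end{bmatrix},$$
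as well as their product. Every other element is unipotent up to sign.

\begin{lemma}\label{lemma:quarter}
Let $|\F|=3$ and $g^2=-1$. Then $g$ is $2$-reflectional if $m$ is even, and $4$-reflectional if $m\geq3$.
\end{lemma}

\begin{proof}
Diagonalizing $S$ on a good Lagrangian gives $g\simeq J\perp\dots\perp J$. Now $J\perp J\simeq J\perp J^{-1}$, and $J\perp J\perp J\simeq J\perp J'\perp(JJ')^{-1}$ is covered by \eqref{eq:stagger}.
\end{proof}

\section{The opposite-parabolics technique}\label{section:technique}

Throughout this section, $m\geq 3$ is odd and $d:=m-1$.

\subsection{The residual transformation}

Let $E$ be a totally singular subspace of dimension $d$. We call it \textbf{$g$-regular} if the bilinear form $s_{g,E}:(x,y)\mapsto s(x,gy)$ is nondegenerate on $E$, and \textbf{$g$-symmetric} if this form is also symmetric.

If $E$ is $g$-regular, each class $\overline z$ of the plane $E^\perp/E$ has a unique representative $z$ such that $gz\in E^\perp$. The formula $g_E(\overline z):=\overline{gz}$ then defines a symplectic transformation of $E^\perp/E$, the \textbf{residual transformation}. We say that $(g,E)$ has \textbf{type} $(B,\gamma)$ if $B$ is the Gram matrix of $s_{g,E}$ in a basis of $E$, and $\gamma\in\SL_2(\F)$ is the matrix of $g_E$ in a symplectic basis.

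The next lemma extends the Lagrangian fit lemma of \cite{I}.

\begin{lemma}\label{lemma:fit}
Assume that $(g,E)$ has type $(B,\gamma)$ and that $(b_0,E_0)$ has type $(B_0,\gamma)$. Then there is $b\in\Sp(s)$ with $b\simeq b_0$ such that $b^{-1}g$ stabilizes $E$, acts on it by $B_0^{-1}B$, and induces the identity on $E^\perp/E$.
\end{lemma}

\begin{proof}
Set $Z:=(E+gE)^\perp$, so that $V=E\oplus Z\oplus gE$. Take the given basis of $E$, the lift to $Z$ of the given basis of $E^\perp/E$, and the basis of $gE$ that is dual to the one of $E$. The matrices of $s$ and $g$ are then
\begin{equation}\label{eq:shape}
\begin{bmatrix}0&0&I_d\\0&K&0\\-I_d&0&0\end{bmatrix}\quad\text{and}\quad
\begin{bmatrix}0&0&*\\0&\gamma&*\\B&*&*\end{bmatrix}.
\end{equation}
Do the same for $b_0$, and let $b$ have the resulting matrix in the above basis of $V$. Then $bE=gE$, and $gz-bz\in bE$ for all $z\in Z$. The claims follow.
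\end{proof}

\subsection{The factorization lemma}

\begin{Def}
An invertible matrix is \textbf{doubled} if it is similar to $C\oplus C$ for some matrix $C$ whose characteristic polynomial is coprime to its reciprocal.
\end{Def}

If $M$ is doubled, so are $M^{-1}$ and $M^\sharp$, and $1$ is not an eigenvalue of $M$.

\begin{lemma}\label{lemma:doubled}
Assume that $b\in\Sp(s)$ stabilizes a totally singular subspace $E$, acts on it by a doubled matrix, and induces the identity on $E^\perp/E$. Then $b$ is $2$-reflectional.
\end{lemma}

\begin{proof}
By Lemma \ref{lemma:recognition}, $b\simeq H(C\oplus C)\perp 1\simeq H(C\oplus C^{-1})\perp 1$. Now apply Lemma \ref{lemma:extension}.
\end{proof}

For $\beta\in\Mat_{2,d}(\F)$ and $\alpha\in\Mat_d(\F)$, set
$$U(\beta,\alpha):=\begin{bmatrix}I_d&0&0\\ \beta&I_2&0\\ \alpha&-\beta^TK&I_d\end{bmatrix}.$$
This matrix is symplectic for the form in \eqref{eq:shape} if and only if $\alpha^T-\alpha=\beta^TK\beta$. Moreover,
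\begin{equation}\label{eq:product}
U(\beta,\alpha)\,U(\beta',\alpha')=U(\beta+\beta',\ \alpha+\alpha'-\beta^TK\beta').
\end{equation}
Both facts hold for any size $d\geq1$.

\begin{lemma}[Factorization lemma]\label{lemma:factor}
Let $(g,E)$ have type $(B,\gamma)$. Assume that there are $\beta\in\Mat_{2,d}(\F)$ and $\alpha\in\GL_d(\F)$ such that
$$\alpha^T-\alpha=\beta^TK\beta,\qquad \gamma=I_2+\beta\alpha^{-1}\beta^TK,\qquad \alpha^{-1}B=M_1M_2,$$
with $M_1$ and $M_2$ doubled. Then $g$ is $4$-reflectional.
\end{lemma}

\begin{proof}
Set $b_0:=U(\beta,\alpha)\Diag(M_1,I_2,M_1^\sharp)$. Lemma \ref{lemma:doubled}, applied to the span of the last $d$ basis vectors, shows that $b_0$ is $2$-reflectional.

Let $E_0$ be the span of the first $d$ basis vectors. Then $E_0^\perp$ consists of the vectors $(x,z,0)$, and
$$b_0(x,z,0)=(M_1x,\ z+\beta M_1x,\ \alpha M_1x-\beta^TKz).$$
So $s_{b_0,E_0}$ has Gram matrix $\alpha M_1$. The displayed vector lies in $E_0^\perp$ exactly when $M_1x=\alpha^{-1}\beta^TKz$, and its middle component is then $\gamma z$. Hence $(b_0,E_0)$ has type $(\alpha M_1,\gamma)$.

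Take $b$ as in Lemma \ref{lemma:fit}. Then $b^{-1}g$ acts on $E$ by $M_1^{-1}\alpha^{-1}B=M_2$, so it is $2$-reflectional by Lemma \ref{lemma:doubled}. Therefore $g=b\,(b^{-1}g)$ is $4$-reflectional.
\end{proof}

\subsection{Two applications}

\begin{prop}\label{prop:unipotent}
Assume that $(m,|\F|)\neq(3,3)$. If there is a $g$-symmetric subspace $E$ with $\tr g_E=\pm2$, then $g$ is $4$-reflectional.
\end{prop}

\begin{proof}
Replacing $g$ with $-g$ if necessary, we assume that $\tr g_E=2$. Then $\gamma=I_2+c\,vv^TK$ for some $c\in\F^\times$ and $v\in\F^2$, possibly with $v=0$. Choose a basis of $E$ in which $B$ is diagonal, and set $\nu:=cB_{11}$. If $\F$ is finite, $s_{g,E}$ represents every non-zero scalar because $d\geq2$, so we can arrange that $\nu=1$.

Take $\alpha:=\nu^{-1}B$ and $\beta:=\begin{bmatrix}v&0&\cdots&0\end{bmatrix}$. The first two identities of Lemma \ref{lemma:factor} hold, and $\alpha^{-1}B=\nu I_d$. It remains to write $\nu I_d$ as a product of two doubled matrices.

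If $|\F|>3$, then $\nu=\lambda\mu$ for some $\lambda,\mu\notin\{0,1,-1\}$, and we take $\lambda I_d$ and $\mu I_d$. If $|\F|=3$, then $d/2\geq 2$. So there is a polynomial of degree $d/2$ that is a product of powers of $t^2-t-1$ and $t^3-t-1$. These two polynomials are irreducible and differ from their reciprocals. With $C$ the companion matrix of such a product, we take $C\oplus C$ and its inverse.
\end{proof}

\begin{prop}\label{prop:infinite}
Assume that $\F$ is infinite and $m\geq5$. If there is a $g$-symmetric subspace, then $g$ is $4$-reflectional.
\end{prop}

\begin{proof}
Let $(B,\gamma)$ be its type, with $B=B_1\oplus B_2$ diagonal and $B_1$ of size $2$. By Proposition \ref{prop:unipotent}, we may assume that $\gamma-I_2$ is invertible. Set $\alpha_1:=K(\gamma-I_2)^{-1}$. From $\gamma^TK=K\gamma^{-1}$ we get $\alpha_1^T=K\gamma(\gamma-I_2)^{-1}$, whence
$$\alpha_1^T-\alpha_1=K\quad\text{and}\quad I_2+\alpha_1^{-1}K=\gamma.$$
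The matrix $N:=\alpha_1^{-1}B_1$ is not scalar, since $B_1$ is symmetric and $\alpha_1$ is not.

As $\F$ is infinite, we can choose $\lambda_1\neq\lambda_2$ and $\mu_1\neq\mu_2$ such that $\lambda_1\lambda_2\mu_1\mu_2=\det N$, and $\lambda_i\lambda_j\neq1$ and $\mu_i\mu_j\neq1$ for all $i,j$. Write $N=C_1C_2$ as in Lemma \ref{lemma:sourour}. Since $d\geq4$, we can form
$$\Delta_1:=\Diag(\lambda_1,\lambda_2)\oplus\lambda_1I_{d-4}\quad\text{and}\quad \Delta_2:=\Diag(\mu_1,\mu_2)\oplus\mu_1I_{d-4}.$$
Both matrices $M_i:=C_i\oplus\Delta_i$ are doubled. Now take
$$\alpha:=\alpha_1\oplus B_2(\Delta_1\Delta_2)^{-1}\quad\text{and}\quad\beta:=\begin{bmatrix}I_2&0\end{bmatrix}.$$
The second block of $\alpha$ is diagonal, so the three identities of Lemma \ref{lemma:factor} hold.
\end{proof}

\section{Finite fields and isotropic forms}\label{section:isotropic}

Here again, $m\geq3$ is odd.

\begin{lemma}\label{lemma:vector}
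Assume that $(m,|\F|)\neq(3,3)$. Let $L$ be a good Lagrangian that contains a vector $z$ with $S(z,Tz)=\pm2S(z,z)\neq0$. Then $g$ is $4$-reflectional.
\end{lemma}

\begin{proof}
The $S$-orthogonal complement $E$ of $z$ in $L$ is $g$-symmetric, and $(\overline z,\overline{gz})$ is a basis of $E^\perp/E$. Write $Tz=\tau z+e$ with $e\in E$, so that $\tau=\pm2$. Then $g(gz-e)=\tau gz-z$. Hence $g_E$ maps $\overline z$ to $\overline{gz}$, and $\overline{gz}$ to $\tau\overline{gz}-\overline z$. Its trace is $\tau$, and Proposition \ref{prop:unipotent} applies.
\end{proof}

\begin{lemma}\label{lemma:cH}
Let $|\F|>3$, and let $c,N\in\SL_2(\F)$ be non-scalar. Then $c\perp H(N)$ is $4$-reflectional.
\end{lemma}

\begin{proof}
Fix $\lambda\notin\{0,1,-1\}$. By Lemma \ref{lemma:sourour}, $c=c_1c_2$ where both factors have eigenvalues $\lambda,\lambda^{-1}$. Likewise $N=C_1C_2$, where $C_1$ has eigenvalues $1,\lambda$ and $C_2$ has eigenvalues $1,\lambda^{-1}$. Each $c_i\perp H(C_i)$ is isometric to $H(\Diag(1,\lambda,\lambda^{-1}))$, which is $2$-reflectional.
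\end{proof}

\begin{prop}\label{prop:isotropic}
Assume that $g$ has no odd cell. Then $g$ is $4$-reflectional in each of the following cases:
\begin{enumerate}[(a)]
\item $\F$ is finite and $(m,|\F|)\neq(3,3)$;
\item $\F$ is infinite, $m=3$ and $q_g$ is isotropic.
\end{enumerate}
\end{prop}

\begin{proof}
By Lemma \ref{lemma:vector}, we may assume that no good Lagrangian contains a vector $z$ with $S(z,Tz)=\pm2S(z,z)\neq0$.

Suppose first that $|\F|=3$, and take a good Lagrangian. Our assumption means that $S(z,Tz)=0$ whenever $S(z,z)\neq0$. As $m$ is odd, $S\simeq\pm\langle1,\dots,1\rangle$. Taking for $z$ the vectors of a corresponding basis and their pairwise sums, we find $T=0$. Lemma \ref{lemma:quarter} applies.

Now let $|\F|>3$. Replacing $g$ with $-g$ if necessary, we assume that either $-1$ is an eigenvalue of $g$, or neither $1$ nor $-1$ is. We claim that, on some good Lagrangian $L$, the form
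$$\varphi(x):=S\bigl(x,(T-2)x\bigr)$$
has a zero $v$ outside its radical.
\begin{itemize}
\item If $-1$ is an eigenvalue of $g$, take any good $L$ and a non-zero $v\in L$ with $Tv=-2v$. Our assumption forces $S(v,v)=0$. So $\varphi(v)=0$, while $(T-2)v\neq0$.
\item If $g$ has no eigenvalue $\pm1$ and $\F$ is finite, take any good $L$. Then $\varphi$ is nondegenerate of dimension at least $3$, hence isotropic.
\item If $g$ has no eigenvalue $\pm1$ and $\F$ is infinite, then $q_g$ is nondegenerate and isotropic of dimension $6$. Its zeros are therefore not covered by finitely many proper subspaces. So it has a zero $x$ whose component in each cell is a cyclic vector. The components of $v:=(g-1)^{-1}x$ are cyclic too, and Lemma \ref{lemma:good} gives a good $L$ that contains $v$. The form $\varphi$ is nondegenerate, and $\varphi(v)=-q_g(x)=0$ by \eqref{eq:qg}.
\end{itemize}
This proves the claim.

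By our assumption, $S(z,z)=0$ at every zero $z$ of $\varphi$. Lemma \ref{lemma:quadrics} shows that $S$ is proportional to $\varphi$. Hence $T$ is a scalar $a$, and $S$ is isotropic. Since $\F$ is finite or $m=3$, the space $(L,S)$ is the orthogonal sum of a line and of hyperbolic planes.

The line contributes a non-scalar summand $c\in\SL_2(\F)$ to $g$. A hyperbolic plane with isotropic basis $(e,e')$ contributes a summand that stabilizes the transverse Lagrangians $\Vect(e,ge)$ and $\Vect(e',ge')$. That summand is $H(N)$, where $N$ is the companion matrix of $t^2-at+1$. Thus
$$g\simeq c\perp H(N)\perp\dots\perp H(N).$$
As $N$ is similar to its inverse, Lemmas \ref{lemma:extension} and \ref{lemma:cH} complete the proof.
\end{proof}

\section{Completing the case $n\geq 8$}\label{section:main}

We prove Theorem \ref{theo:main}. By Theorem \ref{theo:known}, it suffices to show that every $g\in\Sp(s)$ is $4$-reflectional when $m\geq5$ is odd.

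Suppose first that $g$ has no odd cell. If $\F$ is finite, we apply Proposition \ref{prop:isotropic}. If $\F$ is infinite, an $S$-nondegenerate hyperplane of a good Lagrangian is $g$-symmetric, and we apply Proposition \ref{prop:infinite}.

Otherwise, write $g=g'\perp g''$, where $g''$ is an odd cell of least dimension. The dimension of $g'$ is a multiple of $4$. So Theorem \ref{theo:known} gives the result unless $|\F|=3$ and $g'$ has dimension $4$. In this last case, $g''$ has dimension $4j+2$ with $j\geq1$. By minimality $g'$ has no odd cell, so it has a good Lagrangian $L'$.

The cell $g''$ stabilizes two transverse Lagrangians $V_+$ and $V_-$ of its space, and $V_+$ has a cyclic vector $x$. Set
$$E_+:=\Vect(T^ix)_{0\leq i<j}\quad\text{and}\quad E_-:=V_-\cap(E_++TE_+)^\perp .$$
The vectors $g^ix$ with $-j\leq i\leq j$ form a basis of $V_+$. Hence $V_+=(E_++TE_+)\oplus DE_+$, with summands of dimensions $j+1$ and $j$. It follows that $\dim E_-=j$ and that $s(e_-,ge_+)=\frac12s(e_-,De_+)$ is a perfect pairing between $E_-$ and $E_+$.

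The subspace $E:=L'\oplus E_+\oplus E_-$ has dimension $m-1$ and is orthogonal to $E+TE$. By the above it is $g$-symmetric. The plane $E^\perp/E$ is the sum of the two lines $(V_\pm\cap E^\perp)/E_\pm$. Both are stable under $g_E$ because $V_+$ and $V_-$ are stable under $g$. As $|\F|=3$ and $\det g_E=1$, we get $g_E=\pm1$. Proposition \ref{prop:unipotent} completes the proof of Theorem \ref{theo:main}.

\section{The group $\Sp_6(\F_3)$}\label{section:F3}

In this section, $|\F|=3$ and $n=6$. We prove:

\begin{prop}\label{prop:F3}
Every element of $\Sp_6(\F_3)$ is $4$-reflectional.
\end{prop}

\subsection{Admissible vectors}

We call a vector $x$ \textbf{admissible} if $s(x,gx)=0$ and $s(x,g^2x)\neq0$. In that case the Gram matrix of $(g^{-1}x,x,gx,g^2x)$ has Pfaffian $-s(x,g^2x)^2\neq0$. So
$$Y_x:=\Vect(g^{-1}x,x,gx,g^2x)^\perp$$
is an $s$-regular plane. The next lemma is in the spirit of the cyclic fitting arguments of \cite{dLC,II}.

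\begin{lemma}\label{lemma:admissible}
If $x$ is admissible and $q_g$ does not vanish identically on $Y_x$, then $g$ is $4$-reflectional.
\end{lemma}

\begin{proof}
Take $y\in Y_x$ with $c':=s(y,gy)\neq0$, and set $c:=s(x,g^2x)$ and $v:=gx$. The subspace $L:=\Vect(x,v,y)$ is a Lagrangian. Set
$$f_1:=c^{-1}g^2x\quad\text{and}\quad f_2:=c'^{-1}(gy-c^{-1}v).$$
Then $(x,y,f_1,f_2)$ is a symplectic family, and it is orthogonal to $v$. Let $r$ exchange $f_1$ with $y$ and $f_2$ with $-x$, and fix the orthogonal complement of these four vectors. This is a symplectic involution, and
$$rg\,x=v,\qquad rg\,v=cy,\qquad rg\,y=-c'x+c^{-1}v.$$
So $rg$ acts on $L$ by a matrix $A$ with characteristic polynomial $t^3-t+cc'$. This polynomial is irreducible over $\F_3$ and differs from its reciprocal. By Lemmas \ref{lemma:recognition} and \ref{lemma:extension}, $rg\simeq H(A)$ is $3$-reflectional.
\end{proof}

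\begin{lemma}\label{lemma:existadmissible}
Every cyclic cell $g$ of dimension $4$ or $6$ over $\F_3$ has an admissible cyclic vector.
\end{lemma}

\begin{proof}
Let $x_0$ be a cyclic vector. The algebra $R:=\F[T]$ has dimension $k\in\{2,3\}$. It is local because $g$ is indecomposable and $T$ is selfadjoint. So $R$ is a field or $R\simeq\F[t]/(t-a)^k$.

For $f\in R$, set $\phi(f):=s(x_0,gfx_0)$. By Lemma \ref{lemma:good}, the pairing $\phi(ff')$ is nondegenerate. Choose a linear form $\phi'$ on $R$ with $\phi'(1)=0$ and $\phi'(T)\neq0$. If $R$ is not a field, we also require that $\phi'((T-a)^{k-1})\neq0$; this is automatic for $k=2$ and a free choice for $k=3$. Then $\phi'=\phi(c\,\cdot)$ for a unit $c$ of $R$.

One of $\pm c$ equals $hh^\star$ for a unit $h$ of $\F[g]$. Indeed, if the residue field of $R$ is $\F_3$ or $\F_{27}$, then one of $\pm c$ is a square in $R$. If $R=\F_9$, then $\F[g]$ is a separable quadratic $R$-algebra, and its norm is surjective.

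The cyclic vector $x:=hx_0$ satisfies $s(x,gx)=\pm\phi'(1)=0$ and $s(x,g^2x)=\pm\phi'(T)\neq0$.
\end{proof}

\subsection{Elements with a scalar cell}

\begin{lemma}\label{lemma:scalarcell}
For all $g_1,g_2\in\SL_2(\F_3)$ and $\varepsilon=\pm1$, the sum $g_1\perp g_2\perp\varepsilon I_2$ is $4$-reflectional.
\end{lemma}

\begin{proof}
If both $g_1$ and $g_2$ have trace $0$, we apply Lemma \ref{lemma:quarter}.

Assume next that both traces are non-zero. We use the matrices $U(\beta,\alpha)$ with $d=2$. Set $U(\beta):=U(\beta,-\frac12\beta^TK\beta)$ and $\sigma:=\Diag(-I_2,I_2,-I_2)$. Then $\sigma U(\beta)\sigma=U(-\beta)=U(\beta)^{-1}$, so each $\sigma U(\beta)$ is a symplectic involution. For a symmetric matrix $\Sigma$ and $\beta:=K^{-1}\Sigma$, identity \eqref{eq:product} gives
$$\sigma U(I_2)\cdot\sigma U(I_2+\beta)\cdot\sigma U(\beta)=\sigma\,U(I_2)U(-I_2-\beta)U(\beta)=\sigma\,U(0,\Sigma).$$
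Taking $\Sigma$ diagonal, we see that $(-u_1)\perp(-u_2)\perp I_2$ is $3$-reflectional for all unipotent $u_1,u_2\in\SL_2(\F_3)$. Multiplying by an involution $\pm I_2\perp\pm I_2\perp\pm I_2$ gives the result.

In the remaining case we may assume, after a change of sign, that $g_1\simeq J$ and that $g_2$ is unipotent. We use the matrices $U(\beta,\alpha)$ with $d=1$. For $l\in\SL_2(\F_3)$, set $\widehat l:=\Diag(1,l,1)$. If $l^2=-1$ and $\beta=(1-l)p$, then \eqref{eq:product} and $\det(1-l)=2$ give
$$U(p,0)\,\widehat l\,U(p,0)^{-1}=U(\beta,p^TKlp)\,\widehat l=U(\beta,\tfrac12\beta^TKl\beta)\,\widehat l .$$
Hence, for every $\beta\in\F^2$, both
$$b_1:=\widehat J\,U(\beta,\tfrac12\beta^TKJ\beta)\quad\text{and}\quad b_2:=U(-\beta,\tfrac12\beta^TKJ'\beta)\,\widehat{J'}$$
are isometric to $J\perp I_2$. Their product is $U(0,\alpha)\,\widehat{JJ'}$, where $\alpha=\frac12\beta^TK(J+J')\beta$. The symmetric matrix $K(J+J')$ is invertible since $(J+J')^2=-2$, so $\alpha$ takes all values in $\F_3$. We can therefore arrange that $b_1b_2\simeq g_1\perp g_2$. Then
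$$g_1\perp g_2\perp\varepsilon I_2\simeq(b_1\perp J)\,(b_2\perp\varepsilon J^{-1}),$$
and both factors are isometric to the $2$-reflectional element $J\perp J\perp I_2$.
\end{proof}

\subsection{Completing the proof of Proposition \ref{prop:F3}}

We distinguish cases according to the dimensions of the cells of $g$.

\vskip 2mm
\noindent\textbf{Case 1: one cell.} An odd cell is $2$-reflectional, so we assume that $g$ is cyclic. Let $x$ be an admissible cyclic vector, and suppose that $q_g$ vanishes on $Y_x$. We have
$$gY_x\subseteq\Vect(x,gx,g^2x)^\perp=Y_x\oplus\F gx.$$
The $Y_x$-component of $gy$ is orthogonal to $y$ for all $y\in Y_x$, so it equals $\eta y$ for a fixed scalar $\eta$. Thus $(g-\eta)Y_x\subseteq\F gx$, and $\eta$ is an eigenvalue of $g$. The cyclic vector $gx$ cannot lie in the proper stable subspace $\im(g-\eta)$. Hence $g=\eta$ on the plane $Y_x$, which contradicts the cyclicity of $g$. So Lemma \ref{lemma:admissible} applies.

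\vskip 2mm
\noindent\textbf{Case 2: $g=g'\perp g''$, with cells of dimensions $4$ and $2$.} If $g''\neq\pm1$, take an admissible vector $x$ of $g'$. Then $Y_x$ is the space of $g''$, and Lemma \ref{lemma:admissible} applies. If $g''=\pm1$, it suffices to know that $g'$ is $4$-reflectional. If $g'$ is a symplectic extension, this follows from Lemma \ref{lemma:extension}, as every determinant is $\pm 1$. For all the other $4$-dimensional cells over $\F_3$, it is proved in \cite[Lemmas 4.2 and 4.4]{II}.

\vskip 2mm
\noindent\textbf{Case 3: three cells of dimension $2$.} By Lemma \ref{lemma:scalarcell}, we may assume that none is scalar. Then $g$ has no odd cell.

Suppose that the three traces are equal. Then $T$ is scalar, and $S\simeq\pm\langle1,1,1\rangle$ on a good Lagrangian, so $g\simeq c\perp c\perp c$. If $\tr c=0$, we apply Lemma \ref{lemma:quarter}. Otherwise $c^3=1$ after a change of sign, and we apply \eqref{eq:stagger} with $c_1=c_2=c$.

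Suppose now that the traces are not all equal. Either two of them coincide or one of them is $0$. So $q_g$ has rank at least $2$ on some eigenspace $\Ker(T-a')$, and takes all values there. Choose $x''$ in another eigenspace $\Ker(T-a'')$ with $q_g(x'')\neq0$, and then $x'\in\Ker(T-a')$ with $q_g(x')=-q_g(x'')$. The vector $x:=x'+x''$ is admissible, since $s(x,g^2x)=(a'-a'')q_g(x')$. The plane $Y_x=\Vect(x',gx',x'',gx'')^\perp$ is stable under $g$. As $g$ has no odd cell, it is not scalar on $Y_x$. So Lemma \ref{lemma:admissible} applies, and Proposition \ref{prop:F3} is proved.

\vskip 2mm
We can now prove Theorem \ref{theo:elements}(a). The case $|\F|=3$ is Proposition \ref{prop:F3}, so let $|\F|>3$. If $g$ has an odd cell, the complement of that cell has dimension $0$ or $4$, and Theorem \ref{theo:known} applies. Otherwise Proposition \ref{prop:isotropic} applies. Theorem \ref{theo:six}(a) follows at once.

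\section{Obstructions in dimension $6$}\label{section:obstructions}

Here $n=6$ and $\F$ is again arbitrary. For an $s$-regular plane $P$, the \textbf{reflection} $r_P$ is the involution that equals $-1$ on $P$ and $1$ on $P^\perp$. The involutions of $\Sp(s)$ are $\pm1$ and the $\pm r_P$. Moreover $1=r_Pr_P$, and $r_P=-r_{P'}r_{P''}$ if $V=P\perp P'\perp P''$. Therefore, \emph{if $g$ is $4$-reflectional, then $g$ or $-g$ is a product of exactly four reflections.} As $q_{-g}=-q_g$, Theorem \ref{theo:elements}(b) follows from Propositions \ref{prop:det} and \ref{prop:quadratic} below.

\subsection{A determinant obstruction}

The bilinear form used in the next proof is a variant of the one that Wall \cite{Wall} attaches to an isometry.

\begin{prop}\label{prop:det}
Let $g$ be a product of four reflections. If $-\det(1-g)$ is a square, then $q_g$ is isotropic.
\end{prop}

\begin{proof}
We may assume that $1-g$ is invertible. Write $g=r_{P_4}r_{P_3}r_{P_2}r_{P_1}$. On the external direct sum $\mathcal P:=P_1\oplus\dots\oplus P_4$, set $\sigma(x):=\sum_ix_i\in V$ and
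$$\Omega(x,y):=\sum_is(x_i,y_i)+2\sum_{i<j}s(x_i,y_j).$$
Then $\Omega(x,y)-\Omega(y,x)=2s(\sigma x,\sigma y)$. The Gram matrix of $\Omega$ is block-triangular with alternating diagonal blocks, so its determinant is a non-zero square.

For $v\in V$, set $v_0:=v$ and $v_i:=r_{P_i}v_{i-1}$. Let $\iota(v)\in\mathcal P$ have the components $x_i:=\frac12(v_{i-1}-v_i)$. Then $\sigma\iota=\frac12(1-g)$. Also
$$x_j+2\sum_{i<j}x_i=v-\tfrac12(v_{j-1}+v_j)\in v+P_j^\perp,$$
which gives $\Omega(\iota v,y)=s(v,\sigma y)$ for all $y\in\mathcal P$.

Thus $\mathcal P=\iota(V)\oplus R$, where $R:=\Ker\sigma$ is a plane. The two summands are $\Omega$-orthogonal on both sides, $\Omega$ is symmetric on $R$, and $\Omega(\iota v,\iota w)=\frac12s(v,(1-g)w)$. Modulo squares, $\Omega$ therefore has determinant $\det(1-g)$ on $\iota(V)$, and hence also on $R$. So $R$ is a hyperbolic plane.

Choose a non-zero isotropic vector $\rho\in R$, and then a non-zero $x\in P_1$ with $\Omega(x,\rho)=0$. Write $x=\iota v+\rho'$ with $\rho'\in R$. Then $\Omega(\rho',\rho)=0$, so $\rho'\in\F\rho$. It follows that $0=\Omega(x,x)=-\frac12q_g(v)$. Finally, $v\neq0$ because $\sigma x\neq0$.
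\end{proof}

\subsection{Elements with a quadratic minimal polynomial}

\begin{prop}\label{prop:quadratic}
Let $g$ be a product of four reflections such that $g+g^{-1}$ is a scalar $a$. If $a=0$, or if $-1$ is a square in $\F$, then $q_g$ is isotropic.
\end{prop}

\begin{proof}
Suppose that $q:=q_g$ is anisotropic. Then $g$ has no eigenvector, so $\delta:=a^2-4$ is non-zero. Note that $D^2=\delta$. Every $g$-stable subspace is $s$-regular, because $q$ vanishes on its radical.

Write $g=b_1b_2$, where each $b_j$ is a product of two reflections. Set $q_j:=q_{b_j}$ and $Z_j:=\Ker(b_j-1)$. Then $Z_1\cap Z_2=\{0\}$. Since $q(x)=s(b_1^{-1}x,b_2x)$, we have
\begin{equation}\label{eq:restrict}
q=q_1\ \text{on }Z_2\quad\text{and}\quad q=q_2\ \text{on }Z_1.
\end{equation}

\vskip 2mm
\noindent\textbf{Step 1: The factors $b_j$.}
Write $b_j=r_Pr_{P'}$. As $r_P$ conjugates $b_j$ to its inverse, $q_j\circ r_P=-q_j$. So $q_j$ vanishes on $P$ and on $P^\perp$, and its regular part is hyperbolic. Since $\dim P^\perp=4$ and $q$ is anisotropic, \eqref{eq:restrict} forces $\dim Z_1\leq2$ and $\dim Z_2\leq 2$. Hence $Z_j=(P+P')^\perp$ is a plane.

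Let $\pi,\pi'$ be the orthogonal projections onto $P,P'$. A selfadjoint endomorphism of a symplectic plane is scalar. So $\pi\pi'\pi=p\pi$ and $\pi'\pi\pi'=p\pi'$, with the same scalar $p=\frac12\tr(\pi\pi')$. It follows that $b_j+b_j^{-1}$ equals $\tau_j:=4p-2$ on $P+P'$. Set
$$N_j:=b_j+b_j^{-1}-\tau_j .$$
This endomorphism is selfadjoint, vanishes on $Z_j^\perp$, and equals $2-\tau_j$ on $Z_j$. It is non-zero, for otherwise $\tau_j=2$, $(b_j-1)^2=0$ and $\dim Z_j\geq3$. As its rank is even, $\im N_j=Z_j$ and $\Ker N_j=Z_j^\perp$.

\vskip 2mm
\noindent\textbf{Step 2: The space $V':=Z_1\oplus Z_2$ is stable under $b_1$ and $b_2$.}
From $b_2+b_2^{-1}=b_1^{-1}g+g^{-1}b_1$ and $g+g^{-1}=a$, one computes
\begin{equation}\label{eq:commutator}
N_2g+N_1=gN_2+g^{-1}N_1g .
\end{equation}
We have $gZ_2=b_1Z_2$, and this meets $Z_1=b_1Z_1$ trivially. So $g^{-1}Z_1\cap Z_2=\{0\}$, that is, $\Ker(N_1g)+\Ker N_2=V$. Hence $N_2$ maps $\Ker(N_1g)$ onto $Z_2$. Applying \eqref{eq:commutator} to $\Ker(N_1g)$ gives $gZ_2\subseteq V'$. Applying it to $V$ then gives $g^{-1}Z_1\subseteq V'$. As $b_1Z_2=gZ_2$ and $b_2^{-1}Z_1=g^{-1}Z_1$, the claim follows.

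Thus $V=V'\perp V''$ for a plane $V''$. Let $c_1$, $c_2$ and $c=c_1c_2$ be the restrictions of $b_1$, $b_2$ and $g$ to $V''$. Since $V''\subseteq\Ker N_j$, we have $\tr c_j=\tau_j$.

\vskip 2mm
\noindent\textbf{Step 3: $\tau_1=\tau_2$.}
From $b_2N_2=N_2$ we get $\tr(gN_2)=\tr(b_1N_2)$. Taking adjoints, $\tr(g^{-1}N_2)=\tr(b_1^{-1}N_2)$. Adding these identities gives
$$\tr(N_1N_2)=(a-\tau_1)\tr N_2=2(a-\tau_1)(2-\tau_2).$$
In the same way, $N_1b_1=N_1$ gives $\tr(N_1N_2)=2(a-\tau_2)(2-\tau_1)$. Hence $(2-a)(\tau_1-\tau_2)=0$. We set $\tau:=\tau_1=\tau_2$.

\vskip 2mm
\noindent\textbf{Step 4: The structure of $q$.}
The radical of $q_1$ includes $Z_1$. By \eqref{eq:restrict}, the regular part of $q_1|_{V'}$ is therefore the anisotropic binary form $q|_{Z_2}$. As the regular part of $q_1=q_1|_{V'}\perp q_{c_1}$ is hyperbolic, we get the first of the following isometries, and the second is symmetric:
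\begin{equation}\label{eq:qc}
q|_{Z_2}\simeq-q_{c_1}\quad\text{and}\quad q|_{Z_1}\simeq-q_{c_2}.
\end{equation}
Since $c_1$ and $c_2$ have the same trace, $\psi:=c_1-c_2^{-1}$ satisfies $c_1\psi=\psi c_2$. Its determinant is $\det(c-1)=2-a$. Hence
\begin{equation}\label{eq:c1c2}
q_{c_2}\simeq(2-a)\,q_{c_1}.
\end{equation}
For $z\in Z_1$, we have
$$D(g+1)^{-1}z=(1-g^{-1})z=(1-b_2^{-1})z\in Z_2^\perp .$$
So $(g+1)^{-1}Z_1$ is the $q$-orthogonal complement of $Z_2$ in $V'$. By \eqref{eq:qg}, $q|_{V'}\simeq q|_{Z_2}\perp(2+a)\,q|_{Z_1}$. Together with \eqref{eq:qc} and \eqref{eq:c1c2}, this yields
\begin{equation}\label{eq:structure}
q\simeq q_c\perp(-\chi),\quad\text{where}\quad\chi:=\langle1,-\delta\rangle\otimes q_{c_1}.
\end{equation}

\vskip 2mm
\noindent\textbf{Step 5: $\tau\neq0$, and $2\tau$ is not a similarity factor of $q_{c_1}$.}
On $V''$, the endomorphisms $D$ and $D_1:=c_1-c_1^{-1}$ have trace $0$. So $DD_1+D_1D$ is the scalar $\tr(DD_1)$. From $\tr(cc_1^{-1})=\tau$ and $\tr(cc_1)=a\tau-\tau$, we find $\tr(DD_1)=2\tau(a-2)$. Hence, for $x\in V''$,
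$$q_{c_1}(x)-\delta\,q_{c_1}(\delta^{-1}Dx)=\tfrac12s\bigl(x,(D_1+\delta^{-1}DD_1D)x\bigr)=\frac{2\tau}{a+2}\,q_c(x).$$
Take $x=(g+1)y$ with $y\in V''$ non-zero. By \eqref{eq:qg}, $\chi$ takes the value $2\tau q_c(y)$ at a non-zero vector. As $\chi$ is anisotropic, $\tau\neq0$. If $2\tau$ were a similarity factor of $q_{c_1}$, then $\chi$ would represent $q_c(y)$, and $q$ would be isotropic by \eqref{eq:structure}.

\vskip 2mm
\noindent\textbf{Step 6: The contradiction.}
Assume first that $\imath^2=-1$ for some $\imath\in\F$. Then $h:=(1-\imath)(c_1+\imath)$ commutes with $c_1$ and has determinant $(-2\imath)(\imath\tau)=2\tau$. So $q_{c_1}\circ h=2\tau q_{c_1}$, contradicting Step 5.

Assume now that $a=0$, and let $z\in Z_1$ be non-zero. Then $gz=-g^{-1}z=-b_2^{-1}z$. Using $b_2^2=\tau b_2-1+N_2$, we obtain
$$q_1(b_2z)=s(b_2z,gz)=s(z,b_2^2z)=\tau q_2(z)=\tau q(z).$$
Since $b_2z\in V'$, the left-hand side is a value of $-q_{c_1}$, by Step 4. By \eqref{eq:qc} and \eqref{eq:c1c2}, $q(z)$ is a value of $-2q_{c_1}$. So $2\tau$ is a quotient of two non-zero values of the binary form $q_{c_1}$. It is therefore a similarity factor of that form, again contradicting Step 5.
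\end{proof}

\subsection{Completing the case $n=6$}

It remains to prove points (b) and (c) of Theorem \ref{theo:six}. We use two classical facts. An isotropic Pfister form is hyperbolic \cite[Theorem X.1.7]{Lam}; so if a $3$-fold Pfister form is isotropic, all its subforms of dimension at least $5$ are isotropic. An anisotropic form that becomes hyperbolic over a quadratic extension $\F(\sqrt{-1})$ is a multiple of $\langle1,1\rangle$ \cite[Theorem VII.3.2]{Lam}.

By Theorem \ref{theo:known}, $\ell_6(\F)$ is $4$ or $5$. We assume from now on that $\ell_6(\F)=4$.

\vskip 2mm
\noindent\textbf{Every $3$-fold Pfister form is isotropic.}
Suppose that $\pi=\langle1,-\delta\rangle\otimes\langle1,x,y,xy\rangle$ is anisotropic. With $a:=2(1+\delta)/(1-\delta)$, we have $a^2-4=16\delta/(1-\delta)^2$. So, for
$$g:=\Gamma(a,1)\perp\Gamma(a,x)\perp\Gamma(a,y),$$
the form $q_g$ is a subform of $\pi$. The element $g$ is $4$-reflectional over $\F$, hence over $\F(\sqrt{-1})$. By Theorem \ref{theo:elements}(b)(ii), $\pi$ is isotropic over $\F(\sqrt{-1})$.

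Therefore $-1$ is not a square in $\F$, and $\pi\simeq\langle1,1\rangle\otimes\langle\theta_1,\dots,\theta_4\rangle$. Now
$$g':=\Gamma(0,\theta_1)\perp\Gamma(0,\theta_2)\perp\Gamma(0,\theta_3)$$
has square $-1$, and $q_{g'}$ is a subform of $\pi$. This contradicts Theorem \ref{theo:elements}(b)(i).

\vskip 2mm
\noindent\textbf{Every $6$-dimensional form $\varphi$ of determinant $1$ is isotropic.}
Suppose that $\varphi$ is anisotropic, so that $\F$ is infinite. For a ternary subform $\varphi'$, the form $\varphi'\perp\varphi'$ is similar to a subform of a $3$-fold Pfister form, so it is isotropic. Hence $\varphi(x)=-\varphi(y)\neq0$ for some vectors $x,y$. Splitting off a plane that contains them, we can write
$$\varphi\simeq\theta_1\langle1,-\delta_1\rangle\perp\theta_2\langle1,-\delta_2\rangle\perp\theta_3\langle1,-\delta_3\rangle,$$
where $\langle1,-\delta_1\rangle$ represents $-1$.

Set $(\varepsilon_1,\varepsilon_2,\varepsilon_3):=(-1,1,1)$. Each conic $X^2-\delta_jY^2=\varepsilon_j$ has a point, hence infinitely many. We pick one, $(X_j,Y_j)$, with $X_jY_j\neq0$. For $a_j:=2\varepsilon_j(X_j^2+\delta_jY_j^2)$, we find
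$$2+a_j=4\varepsilon_jX_j^2\quad\text{and}\quad2-a_j=-4\varepsilon_j\delta_jY_j^2 .$$
Then $g:=\Gamma(a_1,\theta_1)\perp\Gamma(a_2,\theta_2)\perp\Gamma(a_3,\theta_3)$ satisfies $q_g\simeq\varphi$. Modulo squares, $\det(1+g)=-1$ and $\det(1-g)=-\det\varphi=-1$. This contradicts Theorem \ref{theo:elements}(b)(iii), and point (b) is proved.

\vskip 2mm
\noindent\textbf{If $-1$ is a square, then $u(\F)\leq4$.}
Suppose that $\psi$ is an anisotropic form of dimension $5$. As $\psi\perp\langle\det\psi\rangle$ is isotropic, $\psi\simeq\psi'\perp\langle-\det\psi\rangle$ for some form $\psi'$. The determinant of $\psi'$ is $-1$, which is a square. So $\psi'$ is similar to a form $\langle1,x,y,xy\rangle$, and $\psi$ is similar to a subform of a $3$-fold Pfister form. Hence $\psi$ is isotropic, a contradiction. Together with point (a), this proves point (c) and completes the proof of Theorem \ref{theo:six}.

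\end{document}
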